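# Möbius structures and convex surfaces of prescribed curvature in hyperbolic space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study Labourie's asymptotic Plateau problem in 3-dimensional hyperbolic space when the extrinsic curvature is a smooth function $\kappa\not\equiv1$ with values in $]0,1]$. We show that its solutions are in canonical bijection with a class of complete solutions of a semilinear equation of Liouville type. For $\kappa<1$, we prove existence over every non-exceptional Möbius surface with no hypothesis at infinity, and we determine exactly which rates of decay of $1-\kappa$ guarantee uniqueness.

## 1 - Overview.

**1.1 - The asymptotic Plateau problem.** The normal rays of a locally convex surface in $\mathbb{H}^3$ draw a Möbius structure at infinity. Our subject is the extent to which this structure, together with the curvature, determines the surface. We use the terminology of Smith's paper [21].

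A **developed Möbius surface** is a pair $(S,\phi)$, where $S$ is a connected surface and $\phi:S\to\hat{\mathbb{C}}=\partial_\infty\mathbb{H}^3$ is a local diffeomorphism. We give $S$ the complex structure induced by $\phi$. We call $S$ **elliptic**, **parabolic** or **tubular** when its universal cover is equivalent to $(\hat{\mathbb{C}},z)$, $(\mathbb{C},z)$ or $(\mathbb{C},\mathrm{Exp}(z))$ respectively, and **exceptional** in any of these cases.

A **Möbius disk** is an open set $D\subseteq S$ which $\phi$ maps homeomorphically onto a round disk. We denote its hyperbolic metric by $g_D$. The **Kulkarni-Pinkall metric** of $S$ is
$$g_\phi(x):=\inf_{D\ni x}g_D(x).\tag{1.1}$$
It vanishes when $S$ is elliptic or parabolic. Otherwise it is a complete, locally Lipschitz conformal metric (see [10], or Theorem 2.5.7 and Lemma 2.5.8 of [21]), whose distance function we denote by $d_\phi$.

Let $e:S\to\mathbb{H}^3$ be an immersion with fundamental forms $\mathrm{I}_e,\mathrm{II}_e,\mathrm{III}_e$, shape operator $A_e$ and extrinsic curvature $K_e:=\mathrm{Det}(A_e)$. It is **infinitesimally strictly convex** (ISC) when $\mathrm{II}_e>0$, and **quasicomplete** when $\mathrm{I}_e+\mathrm{III}_e$ is complete. Its **asymptotic Gauss map** $\phi_e$ sends each point to the end point of the positive normal ray. Its **horospherical metric** is $g_e:=\mathrm{I}_e+2\mathrm{II}_e+\mathrm{III}_e$.

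**Definition 1.1.1**

*Let $(S,\phi)$ be a developed Möbius surface and let $\kappa:S\to]0,1]$ be smooth. A **solution** of the asymptotic Plateau problem $(S,\phi,\kappa)$ is a quasicomplete ISC immersion $e:S\to\mathbb{H}^3$ such that $\phi_e=\phi$ and $K_e=\kappa$.*

By Gauss' equation, this range of $\kappa$ covers all ISC surfaces of non-positive intrinsic curvature. A solution is determined by its horospherical metric, which is conformal, and we order solutions by comparing these metrics.

For constant $\kappa\in]0,1[$, the problem was posed and partly solved by Labourie in [13]. Smith proved in Theorem 1.2.6 of [21] that it then has a unique solution over every non-exceptional surface. In [22] he extended this to pinched Cartan-Hadamard manifolds, and to special lagrangian curvature in higher dimensions, the curvature again being constant.

**1.2 - Prescribed curvature.** Our first result is that, for existence, the constant may be replaced by any function with the same range.

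**Theorem 1.2.1, Existence**

*For every non-exceptional $(S,\phi)$ and every smooth $\kappa:S\to]0,1[$, the problem $(S,\phi,\kappa)$ has a solution, and indeed a greatest one.*

**Remark 1.2.1.** This is proven in Section 3.2. The function $\kappa$ may approach $0$ or $1$ arbitrarily fast, and no bounds are required on its derivatives. The interval cannot be enlarged to $]0,1]$, even for non-constant $\kappa$ (see Remark 3.2.1).

There may be many solutions, and our main result describes all of them, over all surfaces. We define a **reduced metric** of $(S,\phi,\kappa)$ to be a complete, conformal $C^2$ metric $h\geq g_\phi$ whose Gaussian curvature satisfies
$$K_h=(\kappa-1)\Big(1-\frac{g_\phi}{h}\Big).\tag{1.2}$$
Whereas the Plateau problem is of Monge-Ampère type, (1.2) is semilinear and involves no convexity constraint.

**Theorem 1.2.2, Classification**

*There is a universal constant $C$ with the following property. Let $(S,\phi)$ be any developed Möbius surface and let $\kappa:S\to]0,1]$ be smooth and not identically $1$. For every solution $e$ of $(S,\phi,\kappa)$, there is exactly one reduced metric $h$ such that*
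$$C^{-1}h\leq g_e\leq Ch.\tag{1.3}$$
*The map $e\mapsto h$ is an isomorphism of ordered sets from the solutions onto the reduced metrics, the reduced metric $g_\phi$ being omitted when $S$ is tubular.*

**Remark 1.2.2.** This is proven in Section 4.2. It gives necessary and sufficient conditions both for existence and for uniqueness. Over $(\mathbb{C},z)$, for example, solutions correspond to complete conformal metrics of curvature $\kappa-1$. The omitted case $\kappa\equiv1$ is the classical one of horospheres and cylinders (see Remark 1.3.2 of [21]).

From the classification we obtain the optimal uniqueness theorem in terms of the rate at which $\kappa$ may approach $1$.

**Theorem 1.2.3, Sharp uniqueness**

*For a non-increasing function $\mu:[0,\infty[\to]0,1[$, the following are equivalent.*

*(1) For every $\epsilon>0$, $\limsup_{r\to\infty}r^{2+\epsilon}\mu(r)=\infty$.*

*(2) For every non-exceptional $(S,\phi)$, every $o\in S$ and every smooth function $\kappa$ with $0<\kappa\leq1-\mu(d_\phi(o,\cdot))$, the problem $(S,\phi,\kappa)$ has exactly one solution.*

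In particular, there is exactly one solution whenever $\sup\kappa<1$. Some condition at infinity is needed over every surface.

**Theorem 1.2.4, Non-uniqueness**

*For every non-exceptional $(S,\phi)$, there is a smooth $\kappa:S\to]0,1[$ such that $(S,\phi,\kappa)$ has more than one solution.*

**Remark 1.2.3.** Theorems 1.2.3 and 1.2.4 are proven in Chapter 5.

**1.3 - Earlier work and methods.** Prescribing curvature as a function of the Gauss map is a Minkowski problem. Its equivariant version over closed surfaces goes back to Labourie [11] (see also [1]). Its analogue for entire surfaces in Minkowski space, with pinched curvature, is solved in [2]. Equations like (1.2) have a long history (see [9]). In particular, the role of quadratic decay over the euclidean plane is known from the work of Sattinger [20], Ni [17], McOwen [16] and Cheng-Ni [3].

The proofs in [21] and [22] rest on Labourie's compactness theory [12], which we cannot apply at infinity because $\kappa$ has no uniform regularity. We work instead with Epstein's description [6] of surfaces by conformal metrics, and we do not use the constant curvature theorem.

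The curvature of $g_e$ is $\kappa-1$ times a factor which may be arbitrarily small. The main step, Lemma 4.1.1, bounds this factor from below *in the mean* wherever $g_e$ is much larger than $g_\phi$. The heat flow then turns this into a pointwise bound for a uniformly equivalent metric. The method is specific to $\mathbb{H}^3$, and we do not treat the other ambient spaces of [22].

## 2 - Conformal metrics.

**2.1 - Epstein's correspondence.** A **Möbius coordinate** $z$ is the composition of $\phi$ with a Möbius map. We denote $\mathbb{D}_R:=\{|z|<R\}$ and $\mathbb{D}:=\mathbb{D}_1$. Given a smooth conformal metric $g$, we always write $g=e^{2u}|dz|^2=p^{-2}|dz|^2$, and we define the symmetric endomorphism
$$B_g:=e^{-2u}\big(2D^2u-2Du\otimes Du+|Du|^2\mathrm{Id}\big)=|Dp|^2\mathrm{Id}-2pD^2p.\tag{2.1}$$
We denote its operator norm by $\|B_g\|$. Direct computation gives $\mathrm{Tr}(B_g)=-2K_g$, $B_{g_D}=\mathrm{Id}$ and, with derivatives taken with respect to $g$,
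$$B_{e^{2w}g}=e^{-2w}\big(B_g+2\nabla^2w-2\nabla w\otimes\nabla w+|\nabla w|^2\mathrm{Id}\big).\tag{2.2}$$
The following is well known (see [6] and [7]).

**Lemma 2.1.1**

*$B_g$ is independent of the Möbius coordinate and is a Codazzi tensor of $g$. The map $e\mapsto g_e$ is a bijection from the ISC immersions with $\phi_e=\phi$ onto the smooth conformal metrics with $\|B_g\|<1$. Furthermore, $A_e=(\mathrm{Id}+B_{g_e})^{-1}(\mathrm{Id}-B_{g_e})$, and $e$ is quasicomplete if and only if $g_e$ is complete.*

**Proof:** View $\mathbb{H}^3$ as a hyperboloid in $\mathbb{R}^{3,1}$. Let $\sigma(z)$ be the lift of $\phi$ to the future light cone which induces $|dz|^2$. Then $\partial_i\partial_j\sigma=\delta_{ij}\nu$ for a constant null vector $\nu$ with $\langle\sigma,\nu\rangle=-1$. The lift which induces $g$ is $\xi:=\sigma/p$. The unique null vector orthogonal to $D\xi$ with $\langle\xi,\xi^*\rangle=-2$ is
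$$\xi^*:=2p\nu-2D\sigma\cdot Dp+|Dp|^2\sigma/p.$$
Differentiating gives $D\xi^*=D\xi\circ B_g$. This proves invariance, and the tangential part of $d(D\xi^*)=0$ is the Codazzi equation.

If $\|B_g\|<1$, then $e:=(\xi+\xi^*)/2$ is an immersion into $\mathbb{H}^3$ with positive unit normal $N:=(\xi-\xi^*)/2$ and with the stated shape operator, which is positive. Conversely, for an ISC immersion, $e\pm N$ are the vectors $\xi$ and $\xi^*$ of $g_e$. Finally, $\mathrm{I}_e+\mathrm{III}_e\leq g_e\leq2(\mathrm{I}_e+\mathrm{III}_e)$. $\square$

To $\kappa$ we associate the **coefficient** $c:=(1-\kappa)/(1+\kappa)$, which satisfies $0\leq c<1$ and $c\leq1-\kappa\leq2c$. The condition $K_e=\kappa$ becomes $\mathrm{Det}(\mathrm{Id}-B_g)=\kappa\,\mathrm{Det}(\mathrm{Id}+B_g)$, that is,
$$F_c(B_g):=\mathrm{Tr}(B_g)-c\big(1+\mathrm{Det}(B_g)\big)=0.\tag{2.3}$$
We define a **$\kappa$-metric** to be a smooth conformal metric satisfying (2.3) and the closed condition $\|B_g\|\leq1$. Every $\kappa$-metric satisfies
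$$0\leq-K_g=\tfrac{c}{2}\big(1+\mathrm{Det}(B_g)\big)\leq c.\tag{2.4}$$
Over the convex set $\{\|B\|\leq1\}$, the gradient $\mathrm{Id}-c\,\mathrm{Cof}(B)$ of $F_c$ has eigenvalues in $[1-c,1+c]$. In particular, $F_c$ is increasing over this set.

By the Gauss-Bonnet theorem, the sphere carries neither $\kappa$-metrics nor reduced metrics. *We henceforth suppose that $S$ is not elliptic.* It is then non-compact, and we fix an exhaustion $(\Omega_n)$ by relatively compact domains with smooth boundary such that $\overline{\Omega}_n\subseteq\Omega_{n+1}$.

**2.2 - A priori estimates.** The first part of the next lemma is an analytic form of the a priori estimate of [21].

**Lemma 2.2.1**

*Let $g$ be a complete conformal metric with $\|B_g\|\leq1$.*

*(1) Every $x\in S$ lies in a Möbius disk $D$ over which $g\leq g_D$, with equality at $x$. In particular, $g\geq g_\phi$.*

*(2) If a Möbius coordinate identifies some Möbius disk with $\mathbb{D}_R$ then, over this disk,*
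$$|Dp|\leq1+\frac{2p}{R-|z|}.\tag{2.5}$$

**Proof:** Choose a Möbius coordinate with $z(x)=0$, $p(0)=1/2$ and $Dp(0)=0$. We call such a coordinate **adapted** at $x$. Lift a radius of $\mathbb{D}$ to a path starting at $x$, over a maximal interval $[0,r_0[$, where $r_0\leq1$.

By (2.1), $(p')^2-2pp''\leq1$ along this path, so that $y:=\sqrt p$ satisfies $y''\geq-1/(4y^3)$. The function $y_0:=\sqrt{(1-r^2)/2}$ satisfies the corresponding equality with the same initial data. Thus $(y-y_0)''\geq a(y-y_0)$ for some continuous function $a\geq0$, and so $y\geq y_0$. If $r_0<1$, then the path has finite length and extends by completeness. Hence $r_0=1$, and the lifted radii sweep out the required disk.

To prove (2), let $x$ be a point of $\mathbb{D}_R$ and let $D$ be the disk given by (1). Since $g_D$ and $g$ agree to first order at $x$, the image of $D$ in the present coordinate is the round disk $\{P>0\}$, where
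$$P(z):=p(x)+\langle Dp(x),z-x\rangle+\frac{|Dp(x)|^2-1}{4p(x)}|z-x|^2.$$
If $|Dp(x)|>1$, the complement of this disk lies within distance $2p(x)/(|Dp(x)|-1)$ of $x$. If (2.5) failed at $x$, the two round disks would therefore cover $\hat{\mathbb{C}}$. Their intersection being connected, the two local inverses of $z$ would join to a global one, and $S$ would be elliptic. $\square$

**Lemma 2.2.2**

*Let $g$ be a $\kappa$-metric and let $D$ be a relatively compact Möbius disk in its domain. If $g/g_D$ attains its maximum $\Lambda$ at $x$, then either $\Lambda\leq1$ or $c(x)(\Lambda+\Lambda^{-1})\leq2$.*

**Proof:** By (2.2), $B_g(x)\leq\Lambda^{-1}\mathrm{Id}$. If $\Lambda>1$, monotonicity gives $0\leq F_{c(x)}(\Lambda^{-1}\mathrm{Id})$, which is the stated inequality. $\square$

The maximum is always attained, since $g/g_D$ tends to zero along $\partial D$. It follows that, for constant $k\in]0,1[$, every complete $k$-metric satisfies
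$$g_\phi\leq g\leq\frac{1+\sqrt k}{1-\sqrt k}\,g_\phi.\tag{2.6}$$

**Lemma 2.2.3**

*Let $g$ be a complete $\kappa$-metric, and let a Möbius coordinate identify some Möbius disk with $\mathbb{D}$. Suppose that $c=a(z,u)$ over this disk for some smooth function $a$. Every derivative of $u$ is bounded over $\mathbb{D}_{1/2}$ in terms of bounds for $|u|$, for $1/(1-c)$ and for the derivatives of $a$ along the graph of $u$.*

**Proof:** Over compact subsets, $Du$ is bounded by (2.5), and $D^2u$ is then bounded by (2.1). Differentiating (2.3), we see that each first derivative of $u$ solves a uniformly elliptic linear equation with bounded coefficients and bounded right hand side. The $C^{1,\alpha}$ estimate for such equations in two variables (Theorem 12.4 of [8]) bounds $u$ in $C^{2,\alpha}$. The Schauder estimates give the rest. $\square$

**2.3 - Degenerate metrics.** The following is Labourie's dichotomy (see [12]) in our setting.

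**Lemma 2.3.1**

*Let $g$ be a complete $\kappa$-metric. Either $\|B_g\|<1$ everywhere, or $S$ is tubular and $g=g_\phi$. Conversely, if $S$ is tubular, then $g_\phi$ is a flat $\kappa$-metric for every $\kappa$, and $\|B_{g_\phi}\|=1$.*

**Proof:** The eigenvalues $b_1\geq b_2$ of $B_g$ satisfy $(1-b_1)(1-b_2)=\kappa(1+b_1)(1+b_2)$. Thus, if $\|B_g(x)\|=1$, then $(b_1,b_2)=(1,-1)$ at $x$. Near $x$, the eigenvalues are smooth and there is a smooth orthonormal eigenframe $(X_1,X_2)$. Write $b_1=1-t$. Then $t\geq0$ and $b_2=\tau t-1$, where $\tau:=(1-b_2)/(\kappa(1+b_1))$ is smooth and positive.

Define $\gamma_1,\gamma_2$ by $\nabla_{X_1}X_1=\gamma_1X_2$ and $\nabla_{X_2}X_2=\gamma_2X_1$. The Codazzi equation gives
$$\gamma_1=-\frac{X_2t}{b_1-b_2},\qquad\gamma_2=-\frac{X_1(\tau t)}{b_1-b_2}.$$
Substituting into $X_2\gamma_1+X_1\gamma_2-\gamma_1^2-\gamma_2^2=K_g=(1-\tau)t/2$, we obtain
$$\tau X_1X_1t+X_2X_2t+Yt+ft=0,$$
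for some smooth vector field $Y$ and some smooth function $f$. By the strong maximum principle, $t$ vanishes near $x$. By connectedness, $(b_1,b_2)=(1,-1)$ everywhere.

In particular, $g$ is flat, and its universal cover is $(\mathbb{C},|d\zeta|^2)$. By (2.1), $\|B_g\|=2|D^{\mathrm{Sch}}\phi|$, where $D^{\mathrm{Sch}}$ denotes the Schwarzian derivative with respect to $\zeta$. This derivative is thus a constant of modulus $1/2$. After rotating $\zeta$, some Möbius coordinate is $z=\mathrm{Exp}(\zeta)$, so that $S$ is tubular and $g=|dz/z|^2$. Over any tubular surface, this metric is a complete $\kappa$-metric for every $\kappa$. Letting $k$ tend to $0$ in (2.6) shows that it equals $g_\phi$. $\square$

**2.4 - The comparison principle.** Since $c$ may decay arbitrarily fast, we need a barrier whose Laplacian decays with it.

**Lemma 2.4.1**

*Suppose that $S$ is simply connected and that $\kappa\not\equiv1$. For every complete $\kappa$-metric $g$, there exist a smooth proper function $U:S\to[0,\infty[$ and a constant $M$ such that*
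$$|\nabla U|+\|\nabla^2U\|\leq M,\qquad\Delta_gU<Mc,\qquad\int_Se^{-2U}dA_g<\infty.\tag{2.7}$$

**Proof:** Let $\zeta$ be a conformal diffeomorphism from $S$ onto $\mathbb{D}$ or $\mathbb{C}$, and write $g=e^{2\omega}|d\zeta|^2$. In the first case, set $\ell:=-|\zeta|^2$. In the second, choose $\zeta$ so that $c>0$ over $\{|\zeta|\leq1\}$, and let $\ell$ be a smooth function equal to $2\log|\zeta|-|\zeta|^{-1}$ for $|\zeta|\geq1$.

Set $U:=\omega+\ell$. Since $\Delta_g\omega=-K_g\leq c$, the second property holds. The third holds because $e^{-2\ell}$ is Lebesgue integrable.

Given $x\in S$, let $f:\mathbb{D}\to\mathbb{C}$ express $\zeta$ in a coordinate adapted at $x$. This function is univalent, so that $|f''(0)|$ and $|f'''(0)|$ are at most a universal multiple of $|f'(0)|$ (see [14]). Moreover,
$$\omega\circ f=u-\log|f'|,\qquad e^{u(0)}=2,\qquad Du(0)=0,\qquad\|D^2u(0)\|\leq2.$$
It follows that $\nabla\omega$ and $\nabla^2\omega$ are bounded, and that $e^{\omega(x)}=2/|f'(0)|$.

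In the first case, $|f'(0)|\leq1-|\zeta(x)|^2$ by Schwarz' lemma. In the second case, set $r_1:=3e^{-\omega(0)}$. Since $g\leq g_D$, Schwarz' lemma shows that $f(\mathbb{D})$ does not contain $\{|\zeta|<r_1\}$. Koebe's theorem then gives $|f'(0)|\leq4(|\zeta(x)|+r_1)$. In both cases, these bounds show that $\nabla\ell$ and $\nabla^2\ell$ are bounded and that $U$ tends to $+\infty$ at infinity. Adding a constant makes $U$ non-negative. $\square$

**Theorem 2.4.2, Comparison**

*Suppose that $\kappa\not\equiv1$. Let $g'$ and $g$ be $\kappa$-metrics, with $g$ complete. If $g'/g$ is bounded above, then $g'\leq g$.*

**Proof:** Pass to the universal cover, and let $U$ be given by Lemma 2.4.1 for $g$. Write $g'=e^{2w}g$ and suppose that $\eta:=\sup w>0$. For small $\epsilon>0$, the function $w-\epsilon U$ attains its maximum at a point where $t:=e^{-2w}\leq e^{-\eta}$. At this point, by (2.2) and (2.7),
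$$B_{g'}\leq B':=t(B_g+E),\qquad\text{where}\quad\|E\|=O(\epsilon)\quad\text{and}\quad\mathrm{Tr}(E)<2\epsilon Mc.$$
For small $\epsilon$, $\|B'\|\leq1$. By monotonicity of $F_c$, and by (2.3) applied to both metrics,
$$0\leq F_c(B')<c\big(-(1-t)(1-t\,\mathrm{Det}(B_g))+O(\epsilon)\big)\leq c\big(-(1-e^{-\eta})^2+O(\epsilon)\big).$$
The last expression is non-positive for small $\epsilon$, which is a contradiction. $\square$

## 3 - Existence.

**3.1 - Relatively compact domains.** For later use, we allow the coefficient to depend on the unknown. The rescaling used to start the continuity method is that of Quinn [19].

**Lemma 3.1.1**

*Let $\hat h$ be a smooth conformal metric over $S$. Let $a:S\times\mathbb{R}\to]0,1[$ be smooth, with $\partial_ta\geq0$ everywhere and $\partial_ta=0$ for $t\notin[1,2]$. Every relatively compact domain $\Omega\subseteq S$ with smooth boundary carries a smooth, complete conformal metric $g$ with $\|B_g\|<1$ which solves (2.3) with $c=a(x,g/\hat h)$. Moreover, $g/\hat h$ tends to infinity along $\partial\Omega$.*

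**Proof:** Let $g_0$ be the pull-back of the spherical metric, and let $\delta$ be the $g_0$-distance to $\partial\Omega$. Since $\partial\Omega$ is smooth and non-empty, the Poincaré metric $g_P$ of $\Omega$ is uniformly equivalent to $\delta^{-2}g_0$. For small fixed $\theta$, the $g_0$-ball of radius $\theta\delta(x)$ about any $x\in\Omega$ is a Möbius disk, which we identify with $\mathbb{D}$, with $x$ at the origin. In these charts, the logarithmic density of $g_P$ is uniformly bounded and, by Liouville's equation, so are its derivatives. Let $C_b^{j,\alpha}$ be the space of functions whose $C^{j,\alpha}$ norms in these charts are uniformly bounded.

For $s\in[0,1]$, set $a_s:=1-s+sa$. We seek $\tilde g=e^{2w}g_P$, with $w\in C_b^{2,\alpha}$, such that
$$\mathrm{Tr}(B_{\tilde g})-a_s(x,\tilde g/\hat h)\big(1+s^2\mathrm{Det}(B_{\tilde g})\big)=0,\qquad s\sup\|B_{\tilde g}\|<1.\tag{3.1}$$
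Solutions are smooth by elliptic regularity. For $s=0$, $2g_P$ is a solution, and a solution for $s=1$ proves the lemma. It thus suffices to show that the set of $s$ for which (3.1) is solvable is open and closed.

At a solution, the linearisation in $w$ is uniformly elliptic, with coefficients in $C^{0,\alpha}_b$. Since $\partial_ta\geq0$, its zeroth order coefficient is at most $-2a_s(1-s^2\mathrm{Det}(B_{\tilde g}))$, which is uniformly negative. It is therefore an isomorphism from $C_b^{2,\alpha}$ onto $C_b^{0,\alpha}$. Indeed, injectivity follows from Omori's maximum principle [18], and surjectivity follows upon solving Dirichlet problems over an exhaustion, using the maximum principle and the Schauder estimates. The implicit function theorem now gives openness.

For closedness, consider a sequence of solutions with $s$ tending to a positive limit. Each metric $g:=\tilde g/s$ is complete, has $B_g=sB_{\tilde g}$, and solves (2.3) with coefficient $sa_s$. This coefficient remains in a compact subset of $]0,1[$. Lemma 2.2.1 and Schwarz' lemma give $g\geq g_P$, and Lemma 2.2.2 bounds $g/g_P$ from above. By Lemma 2.2.3, the functions $w$ are bounded in every $C_b^{j,\alpha}$. A subsequence thus converges locally smoothly to a solution of the limiting equation with $\|B_g\|\leq1$.

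It remains to show that this limit satisfies $\sup\|B_g\|<1$. Suppose that $\|B_g(x_m)\|\to1$, where $x_m\to x\in\overline\Omega$. If $x\in\Omega$, then $\Omega$ is tubular by Lemma 2.3.1. This is impossible, since its universal cover is conformally a disk. If $x\in\partial\Omega$, dilate a Möbius coordinate about $x_m$ by the factor $1/\delta(x_m)$. The domains converge to a half-plane. By Lemma 2.2.3, the metrics subconverge to a $k$-metric, for some constant $k$, which is uniformly equivalent to the hyperbolic metric of this half-plane and has $\|B\|=1$ at some point. This again contradicts Lemma 2.3.1. $\square$

**3.2 - The greatest solution.**

**Theorem 3.2.1**

*If $S$ is neither elliptic nor parabolic and $0<\kappa<1$, then $S$ carries a greatest $\kappa$-metric, and this metric is complete.*

**Proof:** Let $g_n$ be the metric over $\Omega_n$ given by Lemma 3.1.1 with $a(x,t):=c(x)$. By Theorem 2.4.2, every $\kappa$-metric defined near $\overline\Omega_n$ is at most $g_n$ over $\Omega_n$. In particular, $(g_n)$ is non-increasing. By Lemma 2.2.1, $g_n\geq g_\phi$. By Lemma 2.2.3, $(g_n)$ converges locally smoothly to a $\kappa$-metric, which dominates all others. It is complete because $g_\phi$ is. $\square$

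Theorem 1.2.1 now follows by Lemmas 2.1.1 and 2.3.1. Applying Theorem 3.2.1 to constants $k$ tending to $0$, and using (2.4) and (2.6), we also recover the following known fact.

**Corollary 3.2.2**

*When $g_\phi$ does not vanish, its logarithmic density is subharmonic.*

**Remark 3.2.1.** Over $(\mathbb{D},z)$ there is no solution if $\kappa=1$ outside a compact set. Indeed, $u$ would be harmonic near the unit circle by (2.4), and would tend to $+\infty$ there by Lemma 2.2.1. However, its circular means would be affine in $\log|z|$.

## 4 - Classification.

**4.1 - Curvature in the mean.** We now prove a converse to the upper bound in (2.4). We denote geodesic balls of $g$ by $\mathcal{B}(x,r)$. The constants in this section depend neither on $S$ nor on $\kappa$.

**Lemma 4.1.1**

*There is a universal constant $L\geq1$ such that, for every complete $\kappa$-metric $g$ and every point $x$ at which $g\geq Lg_\phi$,*
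$$\int_{\mathcal{B}(x,1)}c\,dA_g\leq L\int_{\mathcal{B}(x,L)}|K_g|\,dA_g.\tag{4.1}$$

**Proof:** Suppose that, for each integer $j$, $(S_j,g_j,c_j,x_j)$ is a counterexample for $L=j$. Set $m_j:=\int_{\mathcal{B}(x_j,j)}|K_{g_j}|dA_{g_j}$. Since $K_{g_j}\geq-1$, unit balls have bounded area, and so $m_j\to0$.

By (1.1), $x_j$ lies in a Möbius disk whose hyperbolic metric at $x_j$ is at most $2g_j/j$. Identify this disk with $\mathbb{D}_{R_j}$ in such a manner that $x_j=0$ and $u_j(0)=0$. Then $R_j^2\geq2j$. By (2.5), after passing to a subsequence, $(p_j)$ converges locally uniformly over $\mathbb{C}$ to a $1$-Lipschitz function $p\geq0$ with $p(0)=1$.

We claim that $p\equiv1$. Let $W$ be the component of $\{p>0\}$ containing $0$. Each compact subset of $W$ eventually lies in $\mathcal{B}(x_j,j)$, so that the integral of $\Delta u_j\geq0$ over it is at most $m_j$. Hence $u:=-\log p$ is harmonic over $W$. The subharmonic functions $u_j$ are uniformly bounded above along any Jordan curve in $W$, and therefore also inside it, so that $W$ is simply connected. The flat metric $p^{-2}|dz|^2$ is complete over $W$, because $p$ is Lipschitz and vanishes along $\partial W$. Thus $W$ is conformally a plane, and so $W=\mathbb{C}$. Since $u\geq-\log(1+|z|)$, the claim follows by Liouville's theorem.

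Hence $u_j\to0$ locally uniformly. By (2.5) and (2.1), $D^2u_j$ is locally bounded, so that $Du_j\to0$ locally uniformly as well. For large $j$, we therefore have
$$\mathcal{B}(x_j,1)\subseteq\mathbb{D}_2\subseteq\mathbb{D}_3\subseteq\mathcal{B}(x_j,j),$$
and $0\leq\Delta u_j\leq2$ over $\mathbb{D}_3$. Let $v_j$ be the newtonian potential of the restriction of $\Delta u_j$ to $\mathbb{D}_3$. By Theorem 9.9 of [8],
$$\int|D^2v_j|^2=\int_{\mathbb{D}_3}(\Delta u_j)^2\leq2m_j.\tag{4.2}$$
By the Cauchy-Schwarz inequality, $v_j\to0$ uniformly over $\mathbb{D}_3$. The harmonic functions $u_j-v_j$ therefore tend to zero in $C^2(\mathbb{D}_2)$. By (2.1), for large $j$, $\|B_{g_j}\|\leq3|D^2v_j|+1/4$ over $\mathbb{D}_2$.

By (4.2), the subset of $\mathbb{D}_2$ where $\|B_{g_j}\|>1/2$ has Lebesgue measure at most $288m_j$. Over this subset we use $c_j\leq1$. Over the rest of $\mathbb{D}_2$, (2.4) gives $c_j\leq3|K_{g_j}|$. The left hand side of (4.1) is thus at most a fixed multiple of $m_j$. Since it exceeds $jm_j$ by hypothesis, we have a contradiction. $\square$

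Let $H_t$ and $P_t$ denote the heat kernel and heat semigroup of a complete $\kappa$-metric $g$. Since $K_g\geq-1$, the Harnack inequality of Li-Yau [15] provides a universal constant $C_0$ such that
$$H_1(x,y)\leq C_0H_2(x,y')\quad\text{whenever}\quad d(y,y')\leq L+1.\tag{4.3}$$

**Lemma 4.1.2**

*There is a universal constant $\epsilon_0\in]0,1]$ such that, for every complete $\kappa$-metric $g$, there exists a smooth function $\rho:S\to[-2,2]$ for which $\Delta_g\rho-K_g\geq0$ everywhere, and*
$$\Delta_g\rho-K_g\geq\epsilon_0c\quad\text{wherever}\quad g\geq2Lg_\phi.\tag{4.4}$$

**Proof:** Let $\chi:S\to[0,1]$ be smooth, equal to $1$ where $g\geq2Lg_\phi$, and zero outside $E:=\{g\geq Lg_\phi\}$. Let $(y_i)$ be a maximal $1$-separated subset of $E$. The balls $\mathcal{B}(y_i,1)$ cover $E$. By the Bishop-Gromov inequality, the balls $\mathcal{B}(y_i,L)$ overlap with universally bounded multiplicity. By (4.1) and (4.3),
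$$P_1(\chi c)(x)\leq\sum_i\Big(\sup_{\mathcal{B}(y_i,1)}H_1(x,\cdot)\Big)\int_{\mathcal{B}(y_i,1)}c\leq C_0L\sum_i\int_{\mathcal{B}(y_i,L)}H_2(x,\cdot)|K_g|\leq\frac{P_2|K_g|(x)}{\epsilon_0},$$
for some universal $\epsilon_0\in]0,1]$. Define
$$\rho:=\int_0^2P_t|K_g|\,dt-\epsilon_0\int_0^1P_t(\chi c)\,dt.$$
Then $|\rho|\leq2$ and, in the sense of distributions,
$$\Delta_g\rho-K_g=P_2|K_g|-\epsilon_0P_1(\chi c)+\epsilon_0\chi c\geq\epsilon_0\chi c.$$
The middle expression is smooth, and therefore so is $\rho$. $\square$

**4.2 - Reduced metrics.** In any holomorphic coordinate, with $h=e^{2v}|dz|^2$ and $g_\phi=\lambda|dz|^2$, Equation (1.2) reads
$$\Delta v=(1-\kappa)(e^{2v}-\lambda).\tag{4.5}$$
We call a locally Lipschitz conformal metric a **subsolution** or a **supersolution** when it satisfies (4.5) with $\geq$ or $\leq$ respectively, in the sense of distributions. The maximum of two subsolutions is a subsolution and, by Corollary 3.2.2, $g_\phi$ is a subsolution unless it vanishes.

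We will use two standard facts, both obtained by solving Dirichlet problems over $(\Omega_n)$ and passing to the limit. First, if a subsolution lies below a supersolution, then there is a $C^2$ solution between them. Second, if $\kappa<1$, then every subsolution lies below some solution. In the latter case, local upper bounds are provided by large multiples of hyperbolic metrics of small disks.

**Lemma 4.2.1**

*For every complete $\kappa$-metric $g$, there is a reduced metric $h$ with $C^{-1}g\leq h\leq2g$, where $C$ is universal.*

**Proof:** Since $g\geq g_\phi$ and $c\leq1-\kappa$, (2.4) shows that $2g$ is a supersolution. With $\rho$ as in Lemma 4.1.2, set
$$\underline h:=\frac{\epsilon_0}{2L}e^{2\rho-4}g\leq\frac{\epsilon_0}{2L}g.$$
This is a subsolution. Indeed, where $g<2Lg_\phi$, we have $\underline h\leq g_\phi$, so that the right hand side of (4.5) is non-positive, while the left hand side is non-negative. Elsewhere, $\Delta_g\rho-K_g\geq\epsilon_0c\geq(1-\kappa)\underline h/g$. Any solution between $\max(\underline h,g_\phi)$ and $2g$ has the required properties. $\square$

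For the converse, we add a small penalty to the coefficient, which holds the unknown close to the given reduced metric.

**Lemma 4.2.2**

*For every reduced metric $h$, there is a complete $\kappa$-metric $g$ with $h/4\leq g\leq Ch$, where $C$ is universal.*

**Proof:** Since $K_h\geq-1$, approximation in the fine $C^2$ topology yields a smooth conformal metric $\hat h$ with $h\leq\hat h\leq2h$ and $K_{\hat h}\geq-2$. Let $\beta:\mathbb{R}\to[0,1]$ be smooth and non-decreasing, equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. Let $\psi_n\in C^\infty(\overline\Omega_n)$ solve $\Delta_{\hat h}\psi_n=1$. Choose $\eta_n\in]0,1/2[$, tending to zero, such that the oscillation of $\eta_n\psi_n$ is at most $\frac12\log2$. For $m\geq2$, let $g_{m,n}$ be the metric over $\Omega_n$ given by Lemma 3.1.1 with
$$a(x,t):=c(x)+(1-c(x))\Big(\frac{\beta(t)}m+\eta_n\Big).$$

We first bound $g_{m,n}$ from below. Write $g_{m,n}=e^{2w}h$. Wherever $g_{m,n}<h/2$, the term involving $\beta$ vanishes and $g_\phi\leq g_{m,n}<h/2$. By (2.4) and (1.2), at such points,
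$$\Delta_hw\leq\tfrac12(c+\eta_n)-\tfrac12(1-\kappa)<\eta_n\Delta_h\psi_n.$$
The function $w-\eta_n\psi_n$ tends to $+\infty$ along $\partial\Omega_n$, and it must therefore attain its minimum at a point where $g_{m,n}\geq h/2$. Hence $g_{m,n}\geq h/4$ everywhere.

At every point, either $g_{m,n}\leq2\hat h$ or the coefficient is at least $1/m$. Lemma 2.2.2 thus gives local upper bounds independent of $n$. By Lemma 2.2.3, as $n\to\infty$, $(g_{m,n})$ subconverges to a metric $g_m\geq h/4$ over $S$. This metric is complete, has $\|B_{g_m}\|\leq1$, and solves (2.3) with coefficient
$$c_m:=c+(1-c)\beta(g_m/\hat h)/m.$$

We now bound $g_m$ from above, independently of $m$. Let $\rho$ be given by Lemma 4.1.2 for $g_m$, and set $y:=\frac12\log(g_m/h)+\rho$ and $T:=4L/\epsilon_0$. Wherever $g_m\geq Th$, we have $g_m\geq2Lg_\phi$ and $c_m\geq\max(c,1/m)$, so that
$$\Delta_hy\geq\epsilon_0c_m\frac{g_m}h-2c\geq\frac{\epsilon_0}{2m}\frac{g_m}h.$$
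Consequently, for some $\delta>0$, $\Delta_{\hat h}y\geq\delta e^{2y}$ wherever $y>y_0:=2+\frac12\log T$. Over this set, the negative function $G:=-e^{-y/2}$ satisfies
$$|G|\Delta_{\hat h}G+|\nabla G|_{\hat h}^2=\tfrac12e^{-y}\Delta_{\hat h}y\geq\tfrac12\delta e^{y_0}.$$
By the Omori-Yau maximum principle (see [4]), $G$ has a maximising sequence along which $|\nabla G|\to0$ and $\limsup\Delta G\leq0$. It follows that $y\leq y_0$ everywhere, and so $g_m\leq e^8Th$.

By Lemma 2.2.3, $(g_m)$ subconverges to the desired $\kappa$-metric. $\square$

**Lemma 4.2.3**

*Suppose that $\kappa\not\equiv1$. If $h'$ and $h$ are reduced metrics and $h'/h$ is bounded above, then $h'\leq h$.*

**Proof:** Let $g$ be given by Lemma 4.2.2 for $h$, and write $h'=e^{2w}h$. By (4.5), wherever $w\geq0$,
$$\Delta_gw=(1-\kappa)(e^{2w}-1)\frac hg\geq C^{-1}c\,(e^{2w}-1).\tag{4.6}$$
Pass to the universal cover and let $U$ be given by Lemma 2.4.1. Suppose that $\eta:=\sup w>0$. For small $\epsilon$, $w-\epsilon U$ attains its maximum at a point where $w\geq\eta/2$. At this point, $C^{-1}c(e^\eta-1)<\epsilon Mc$, which is impossible for small $\epsilon$. $\square$

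**Proof of Theorem 1.2.2:** By Lemmas 4.2.1 and 4.2.2, every complete $\kappa$-metric is uniformly equivalent to some reduced metric, and conversely, with universal constants. By Theorem 2.4.2 and Lemma 4.2.3, this relation is a bijection which preserves order in both directions. By Lemmas 2.1.1 and 2.3.1, the complete $\kappa$-metrics are the horospherical metrics of solutions, together with $g_\phi$ when $S$ is tubular. In that case $g_\phi$ is flat, so that it is also a reduced metric and corresponds to itself. $\square$

## 5 - Uniqueness and non-uniqueness.

**5.1 - Slow decay.** The area of $S$ may grow exponentially. We will nevertheless reach the exponent $2$ of the euclidean plane by using the integrability of $e^{-2U}$.

**Proof of Theorem 1.2.3, (1) implies (2):** By Theorems 1.2.1 and 1.2.2, it suffices to show that any two reduced metrics $h$ and $h'=e^{2w}h$ satisfy $w\leq0$. Suppose that $w(x_0)=2\eta>0$. Pass to the universal cover, and let $g$, $U$ and $M$ be as in the proof of Lemma 4.2.3.

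By (4.6), there is $\theta>0$ such that $\Delta_gw\geq2\theta ce^{2w}$ wherever $w>\eta$. Choose $\delta>0$ with $\delta M\leq\theta$ and $\delta U(x_0)<\eta$, and set
$$y:=\max(w-\eta-\delta U,0),\qquad N:=2+2/\delta.$$
Then $y(x_0)>0$ and, over $\{y>0\}$,
$$\Delta_gy\geq\theta ce^{2w},\qquad y\leq e^w,\qquad e^{2w}\leq e^{Nw}e^{-2U}.\tag{5.1}$$

Let $\xi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ over $\mathcal{B}(o,R/2)$, vanishing outside $\mathcal{B}(o,R)$, and with $|\nabla\xi|\leq2/R$. Since $g\geq g_\phi$, we have $c\geq\mu(R)/2$ over its support. Multiply the first inequality of (5.1) by $\xi^{2N+2}y$ and integrate by parts. Using Young's inequality and $y\leq e^w$, we obtain, with $M':=16(N+1)^2$,
$$\int\xi^{2N+2}|\nabla y|^2dA_g\leq\int\xi^{2N}ye^w\Big(\frac{M'}{R^2}-\theta\mu(R)\xi^2e^w\Big)dA_g.$$
The integrand on the right can only be positive where $y>0$ and $\xi^2e^w\leq T:=M'/(\theta R^2\mu(R))$. At such points, by (5.1),
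$$\xi^{2N}ye^w\leq(\xi^2e^w)^Ne^{-2U}\leq T^Ne^{-2U}.$$
Thus, by (2.7), for some $M''$ independent of $R$,
$$\int_{\mathcal{B}(o,R/2)}|\nabla y|^2dA_g\leq M''\big(R^{2+2/N}\mu(R)\big)^{-N}.$$
By hypothesis, the right hand side tends to zero along some sequence of radii tending to infinity. Hence $y$ is a positive constant, which contradicts (5.1). $\square$

**5.2 - Fast decay.** Our counterexamples to uniqueness at the critical rate are modelled on the planar constructions of [16] and [17].

**Theorem 5.2.1**

*Let $\phi:\mathbb{C}\to\hat{\mathbb{C}}$ be a holomorphic local diffeomorphism whose Schwarzian derivative $q(\zeta)$ is a polynomial of degree at most $n$. Let $\kappa:\mathbb{C}\to]0,1[$ be smooth, with $1-\kappa=O(|\zeta|^{-n-2-\epsilon})$ for some $\epsilon>0$. For every $\alpha\in]0,\epsilon/4]$, the problem $(\mathbb{C},\phi,\kappa)$ has a solution whose horospherical metric is uniformly equivalent to $(1+|\zeta|)^{n+2\alpha}|d\zeta|^2$.*

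**Proof:** By Nehari's criterion (see [14]), there is $\delta>0$ such that $\phi$ is injective over the disk of radius $\delta(1+|\zeta|)^{-n/2}$ about each $\zeta$. After composing with a Möbius map, we may apply Koebe's theorem to this disk. This yields a Möbius disk about $\zeta$ which shows that $g_\phi\leq64\delta^{-2}(1+|\zeta|)^n|d\zeta|^2$.

Let $\ell_+$ be a smooth function equal to $\log|\zeta|$ for $|\zeta|\geq1$, and set
$$\ell_-:=\frac2\epsilon\log\big(1+(1+|\zeta|^2)^{\epsilon/4}\big).$$
Both functions equal $\log(1+|\zeta|)+O(1)$, and $\Delta\ell_-$ is bounded below by a positive multiple of $(1+|\zeta|)^{-2-\epsilon/2}$. Define
$$h_\pm:=\mathrm{Exp}\big((n+2\alpha)\ell_\pm\pm M\big)|d\zeta|^2.$$
For large $M$, $h_-$ is a subsolution, $h_+$ is a supersolution, and $\max(h_-,g_\phi)\leq h_+$. Any solution of (4.5) between the last two metrics is a reduced metric distinct from $g_\phi$. The result follows by Theorem 1.2.2. $\square$

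**Remark 5.2.1.** Taking $n=0$, we see that the exceptional surfaces $(\mathbb{C},z)$ and $(\mathbb{C},\mathrm{Exp}(z))$ have solutions when $\kappa$ tends to $1$ fast enough.

**Proof of Theorem 1.2.3, (2) implies (1):** Suppose that $\mu(r)=O(r^{-2-\epsilon})$ for some $\epsilon>0$. Let $(\mathbb{C},\phi)$ be the non-exceptional surface with $q(\zeta)=\zeta$. Every Möbius disk about $\zeta$ is the image of a univalent map $f:\mathbb{D}\to\mathbb{C}$ such that $f(0)=\zeta$ and $\phi\circ f$ is Möbius. By the Kraus-Nehari inequality (see [14]),
$$|q(\zeta)||f'(0)|^2=|D^{\mathrm{Sch}}f(0)|\leq6.$$
Hence $g_\phi\geq\frac23|\zeta||d\zeta|^2$, so that $d_\phi(0,\zeta)\geq\frac12|\zeta|^{3/2}$. We may therefore choose a smooth $\kappa:\mathbb{C}\to]0,1[$ with
$$\mu(d_\phi(0,\zeta))\leq1-\kappa(\zeta)=O(|\zeta|^{-3-\epsilon}).$$
By Theorem 5.2.1, this problem has uncountably many solutions, and (2) fails. $\square$

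**5.3 - Arbitrary surfaces.** It remains to prove Theorem 1.2.4. We do so by letting $\kappa$ tend very rapidly to $1$ near a single ray.

**Proof of Theorem 1.2.4:** Let $g$ be a complete $(1/2)$-metric over $S$. By Lemma 2.2.1, applied in adapted coordinates, the areas of its unit balls are bounded below. Integrating (4.3) in $y'$ then shows that $H_1$ is bounded.

Since $S$ is non-compact, it contains a smooth, properly embedded ray. Choose an open neighbourhood $V$ of this ray and a smooth function $\chi:S\to[0,2]$, equal to $2$ over $V$, with integral so small that $P_1\chi\leq1$. The function $\sigma:=\int_0^1P_t\chi\,dt$ is non-negative and satisfies $\Delta_g\sigma-K_g\leq2-\chi$. It follows that $\overline h:=5e^{2\sigma}g$ is a supersolution for *every* $\kappa:S\to]0,1[$ which equals $1/2$ outside $V$.

We next construct a subharmonic function supported in $V$ by a standard chain argument (c.f. [5]). Let $(D_i)_{i\geq0}$ be a locally finite sequence of small Möbius disks with closures in $V$ such that $D_i\cap D_{i+1}\neq\emptyset$. Choose pairwise disjoint closed disks $E_i\subseteq D_i\cap D_{i+1}$. Identify $D_i$ with $\mathbb{D}$ so that $0$ is interior to $E_i$, and let
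$$w_i:=\mathrm{Exp}\big(-N_i/(1-|z|^2)\big),$$
extended by zero. For large $N_i$, this function is strictly subharmonic over $D_i\setminus E_i$. Choose $a_0>0$ with $a_0\sup w_0>1$ and, inductively, $a_{i+1}>0$ so that $a_iw_i+a_{i+1}w_{i+1}$ is strictly subharmonic over $E_i$. Then $w:=\sum a_iw_i$ is smooth, is supported in $V$, and satisfies $\Delta_gw>0$ wherever $w>0$.

Now choose a smooth $\kappa:S\to]0,1[$, equal to $1/2$ outside $V$, such that
$$(1-\kappa)e^{2w}\,\overline h/g\leq\Delta_gw\quad\text{over}\quad\{w\geq1\}.\tag{5.2}$$
There is a reduced metric $h$ between $g_\phi$ and $\overline h$. By (5.2), $e^{2\max(w-1,0)}h$ is a subsolution. It therefore lies below a second reduced metric $h'$, and $h'\neq h$ because $\sup w>1$. The result follows by Theorem 1.2.2. $\square$

## A - Bibliography.

[1] Barbot T., Béguin F., Zeghib A., Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes: application to the Minkowski problem in the Minkowski space, *Ann. Inst. Fourier*, **61**, (2011), 511–591

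[2] Bonsante F., Seppi A., Smillie P., Entire surfaces of constant curvature in Minkowski 3-space, *Math. Ann.*, **374**, (2019), 1261–1309

[3] Cheng K. S., Ni W. M., On the structure of the conformal Gaussian curvature equation on $\mathbb{R}^2$, *Duke Math. J.*, **62**, (1991), 721–737

[4] Cheng S. Y., Yau S. T., Differential equations on Riemannian manifolds and their geometric applications, *Comm. Pure Appl. Math.*, **28**, (1975), 333–354

[5] Demailly J. P., Cohomology of $q$-convex spaces in top degrees, *Math. Z.*, **204**, (1990), 283–295

[6] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, (1984)

[7] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb{H}^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, *J. Eur. Math. Soc.*, **11**, (2009), 903–939

[8] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, second edition, Springer-Verlag, (1983)

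[9] Hulin D., Troyanov M., Prescribing curvature on open surfaces, *Math. Ann.*, **293**, (1992), 277–315

[10] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.*, **216**, (1994), 89–129

[11] Labourie F., Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures, *J. London Math. Soc.*, **45**, (1992), 549–565

[12] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

[14] Lehto O., *Univalent functions and Teichmüller spaces*, Springer-Verlag, (1987)

[15] Li P., Yau S. T., On the parabolic kernel of the Schrödinger operator, *Acta Math.*, **156**, (1986), 153–201

[16] McOwen R., On the equation $\Delta u+Ke^{2u}=f$ and prescribed negative curvature in $\mathbb{R}^2$, *J. Math. Anal. Appl.*, **103**, (1984), 365–370

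[17] Ni W. M., On the elliptic equation $\Delta u+K(x)e^{2u}=0$ and conformal metrics with prescribed Gaussian curvatures, *Invent. Math.*, **66**, (1982), 343–352

[18] Omori H., Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan*, **19**, (1967), 205–214

[19] Quinn K., Asymptotically Poincaré surfaces in quasi-Fuchsian manifolds, arXiv:1811.08828

[20] Sattinger D., Conformal metrics in $\mathbb{R}^2$ with prescribed curvature, *Indiana Univ. Math. J.*, **22**, (1972), 1–4

[21] Smith G., Möbius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181

[22] Smith G., On the asymptotic Plateau problem in Cartan-Hadamard manifolds, arXiv:2107.14670
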